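\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tra}{{\sf T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Modified level-set equations: optimal width of the smooth region and well-posedness without gradient cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A nonlinear source term can be added to the level-set equation so that the norm of the gradient is conserved on the moving interface. Bothe, Fricke and Soga showed that the resulting equation has a smooth solution in some neighborhood of the interface, and that it is globally well posed once its singularity at vanishing gradient is cut off. We determine the size of the neighborhood and remove this cut-off. Our first result is that, if the rates of strain lie in $[-\lambda_-,\lambda_+]$ and the second and third derivatives of the velocity are bounded, the solution is smooth within distance $Ce^{-(\lambda_++2\lambda_-)t}$ of the interface; the exponent is optimal. Our second result is that the uncut equation becomes well posed as soon as a constant is assigned to the source coefficient at zero gradient, and that all regularizations interpolating between this constant and the original coefficient have the same limit. Such a choice is necessary: for an open set of smooth data there is a continuum of viscosity solutions. Our third result is that every viscosity solution equals the smooth solution in the neighborhood of optimal width.
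\end{abstract}

\section{Introduction}

Let $v=v(t,x)$ be a velocity field in $N\ge2$ dimensions and let $X(t,\tau,\xi)$ be the solution of $x'=v(t,x)$, $x(\tau)=\xi$. We write
$$\cL:=\p_t+v\cdot\nabla,\qquad D:=\tfrac12\big(\nabla v+(\nabla v)^\tra\big).$$
If an interface $\Sigma(0)$ is the zero set of a function $\phi^0$, then the advected interface $\Sigma(t):=X(t,0,\Sigma(0))$ is the zero set of
\begin{equation}\label{f}
f(t,x):=\phi^0(X(0,t,x)),
\end{equation}
which solves $\cL f=0$. On $\Sigma(t)$, the norm $|\nabla f|$ may grow or decay exponentially, and this spoils the numerical evaluation of normals and curvatures. A remedy going back to Roisman (see \cite{F,H}) is the modified level-set equation
\begin{equation}\label{main}
\cL\phi=\phi\,R(t,x,\nabla\phi),\quad \phi(0,\cdot)=\phi^0,\qquad
R(t,x,p):=\frac{\langle D(t,x)p,p\rangle}{|p|^2}.
\end{equation}
This is a Hamilton-Jacobi equation whose Hamiltonian is nonconvex in $p$ and has, in general, no limit as $p\to0$.

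Bothe, Fricke and Soga \cite{BFS} formulated four expected properties of \eqref{main} or its variants:
\begin{enumerate}
\item[(i)] the zero set of the solution is $\Sigma(t)$;
\item[(ii)] near $\Sigma(t)$ there is a classical solution for all times, and it conserves $|\nabla\phi|$ on $\Sigma(t)$;
\item[(iii)] on the whole domain there is exactly one viscosity solution;
\item[(iv)] the solutions in (ii) and (iii) agree near $\Sigma(t)$.
\end{enumerate}
They proved (ii) in a neighborhood of some width $\ep(t)>0$. The width comes from a compactness argument, so it is not estimated, and it is left open whether it has to tend to zero. They proved (iii) and (iv) after multiplying $R$ by a cut-off which vanishes near the boundary and for $|p|\notin(\frac13,\frac53)$.

Our purpose is to find the optimal form of (ii) and to decide (iii) and (iv) without the cut-off in $p$. Suppose that $-\lambda_-I\le D\le\lambda_+I$ with constants $\lambda_\pm\ge0$. In Section 2 we prove (ii) with
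$$\ep(t)=Ce^{-(\lambda_++2\lambda_-)t},$$
where $C$ is explicit in terms of bounds on the derivatives of $v$ and $\phi^0$, and does not depend on the dimension or the size of the vorticity (Theorem \ref{tube}). An example shows that only the numerical factor in this bound can be improved (Theorem \ref{sharp}). In particular, the neighborhood does shrink in general. The proof rests on a cancellation in the Riccati equation for $\nabla^2\phi$, which shows that the source term does not increase the growth rate of second derivatives beyond that of the curvature of $\Sigma(t)$.

In Section 3 we show that (iii) is false for \eqref{main} itself: a saddle point of $\phi^0$ can generate a continuum of viscosity solutions, even if $v$ is smooth and divergence-free (Theorem \ref{saddle}). We also identify what has to be added to the equation. Once a value $R(t,x,0):=\theta$ is prescribed, there is a unique solution in a natural sense. It satisfies (i) and is the uniform limit of all regularizations lying between $\theta$ and $R$ (Theorem \ref{select}). The case $\theta=0$ covers the replacement of $p/|p|$ by $p/(|p|+\delta)$ used in the computations of \cite{F}. Property (iv) holds for every viscosity solution, in the whole neighborhood obtained in Section 2 (Theorem \ref{partial}).

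The global results are stated on a torus. They apply to a bounded domain if the source is switched off near the boundary, as in \cite{BFS}, or if $v$ is extended across it. We do not propose a boundary condition for a source that is active on the boundary, and we obtain no rate for the convergence of the regularizations.

We close by describing the relation to earlier work. Hamamuki \cite{H} studied the analogous modification of general Hamilton-Jacobi equations and proved differentiability of the viscosity solution on the interface. Bothe and Soga \cite{BS} extended the approach of \cite{BFS} to the velocity extension method, again with a neighborhood of unspecified width and a regularization at $p=0$. From \cite{BFS} we take the use of characteristics, the exponential barriers, and the idea of building a penalty function from the classical solution. We use Ishii's definition for discontinuous Hamiltonians \cite{I85} and the half-relaxed limits of Barles and Perthame \cite{BP}. A discontinuity in $p$ alone is known to be harmless for comparison if the Hamiltonian is evaluated pointwise (see, e.g., the introduction of \cite{O}); the difficulty is then existence. Our flat penalty function is inspired by the treatment of vanishing gradients in \cite{CGG,GP}. The parameter $\theta$ plays a role similar to the flux limiter of Imbert and Monneau \cite{IM}, which concerns discontinuities in $x$.

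\section{Classical solution on a neighborhood of optimal width}

Let $\Omega$ be an open subset of $\R^N$ or of a flat torus, let $T\in(0,\infty]$, and let $\Sigma(0)\subset\Omega$ be compact. We denote the open $\ep$-neighborhood of $\Sigma(t)$ by $\Sigma_\ep(t)$ and use operator norms for matrices and higher derivatives. We assume that there are constants $k>0$, $\mu\ge1$ with $U:=\Sigma_{1/k}(0)\subset\Omega$ such that:
\begin{itemize}
\item[(H1)] $v$ and its $x$-derivatives up to order three are continuous on $[0,T)\times\Omega$, and $X(t,0,\xi)$ exists in $\Omega$ for all $\xi\in U$ and $t\in[0,T)$;
\item[(H2)] $\phi^0\in C^2(U)$ has zero set $\Sigma(0)$, and $1\le|\nabla\phi^0|\le\mu$, $|\nabla^2\phi^0|\le k$ on $U$;
\item[(H3)] there are continuous functions $\lambda_\pm(t)\ge0$ such that, with $\gamma:=\lambda_++2\lambda_-$,
$$-\lambda_-I\le D\le\lambda_+I,\quad|\nabla^2v|\le k\gamma,\quad|\nabla^3v|\le k^2\gamma\quad\mbox{on }U(t):=X(t,0,U).$$
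\end{itemize}
The lower bound $1$ in (H2) is a normalization, since constant multiples of solutions are solutions. We put
$$\sigma(t):=\int_0^t\gamma(s)\,ds,\qquad c:=\frac1{100}.$$

\subsection{Existence and lower bound for the width}

\begin{Thm}\label{tube}
Assume (H1)--(H3). There are a relatively open set $\Theta\subset[0,T)\times\Omega$, with time slices $\Theta(t)$, and a solution $\phi$ of \eqref{main} on $\Theta$ with $\phi,\nabla\phi\in C^1(\Theta)$, such that:
\begin{enumerate}
\item[(a)] $\Sigma_{\ep(t)}(t)\subset\Theta(t)\subset U(t)$, where $\displaystyle\ep(t):=\frac{e^{-\sigma(t)}}{102\,\mu k}$;
\item[(b)] the zero set of $\phi(t,\cdot)$ is $\Sigma(t)$, and $|\nabla\phi(t,X(t,0,\xi))|=|\nabla\phi^0(\xi)|$ for $\xi\in\Sigma(0)$;
\item[(c)] $1-2c\le|\nabla\phi|\le\mu+2c$ and $|\nabla^2\phi|\le7ke^{\sigma}|\nabla\phi|$ on $\Theta$;
\item[(d)] $ke^\sigma|\phi|<c$ on $\Theta$, and $\{(t,x)\in\Theta\,|\,t\le T',\ ke^\sigma|\phi|\le c'\}$ is compact for all $T'<T$, $c'<c$.
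\end{enumerate}
\end{Thm}

\noindent Uniqueness is a special case of Theorem \ref{partial}. If $\p_tv$ and $\p_t\nabla v$ are continuous, the equation shows that $\phi\in C^2(\Theta)$.

\begin{proof}
For $p\ne0$ let $n:=p/|p|$ and $b:=Dn-Rn$. Then $b\perp n$ and
\begin{equation}\label{Rp}
R_p=\frac{2b}{|p|},\qquad R_{pp}=\frac{2}{|p|^2}\big(D-RI-2nb^\tra-2bn^\tra\big).
\end{equation}
The vector $b$ is the component of $(D-\frac{\lambda_+-\lambda_-}2I)n$ orthogonal to $n$. Hence $2|b|\le\lambda_++\lambda_-\le\gamma$, and (H3) gives, on $U(t)$,
\begin{equation}\label{bounds}
|R_p|\le\frac\gamma{|p|},\quad|R_{pp}|\le\frac{4\gamma}{|p|^2},\quad|R_x|\le k\gamma,\quad|R_{px}|\le\frac{2k\gamma}{|p|},\quad|R_{xx}|\le k^2\gamma.
\end{equation}
The characteristic system for $H:=v\cdot p-\Phi R$ (see the Appendix) is
\begin{equation}\label{char}
x'=v-\Phi R_p,\qquad p'=-(\nabla v)^\tra p+Rp+\Phi R_x,\qquad\Phi'=R\Phi,
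\end{equation}
with $(x,p,\Phi)(0)=(\xi,\nabla\phi^0(\xi),\phi^0(\xi))$.

\medskip\noindent{\bf Step 1: the characteristics.}
We take $\xi$ in the open set
$$K:=\{\xi\in U\,|\,\dist(\xi,\Sigma(0))<1/(2k),\ k|\phi^0(\xi)|<c\}.$$
Since $|\nabla\phi^0|\ge1$, the line of steepest descent of $|\phi^0|$ from $\xi$ reaches $\Sigma(0)$ within length $c/k$ and does not leave $U$. Thus $\dist(\xi,\Sigma(0))\le c/k$ on $K$.

Let $h:=ke^\sigma\Phi$, and let $[0,t^*(\xi))$ be the maximal interval on which \eqref{char} has a solution with $x\in U(t)$, $p\ne0$ and $|h|<c$. There we have
\begin{equation}\label{h}
h'=(R+\gamma)h,\qquad R+\gamma\ge\lambda_++\lambda_-\ge\gamma/2.
\end{equation}
So $|h|$ is nondecreasing, and
\begin{equation}\label{int}
\int_0^t\gamma|h|\,ds\le2|h(t)|\le2c.
\end{equation}
By \eqref{char}, $|p|'=\Phi\,n\cdot R_x$, and this is at most $\gamma|h|$ in absolute value. Therefore
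\begin{equation}\label{p}
1-2c\le|p|\le\mu+2c.
\end{equation}
The label $\zeta(t):=X(0,t,x(t))$ satisfies $\nabla_\xi X(t,0,\zeta)\,\zeta'=-\Phi R_p$. From $D\ge-\lambda_-I$ we get $|(\nabla_\xi X)^{-1}|\le e^{\sigma/2}$, so that $|\zeta'|\le\gamma|h|/((1-2c)k)$. By \eqref{int}, $\dist(\zeta,\Sigma(0))\le4c/k$.

Consequently, on bounded time intervals the characteristic stays in a compact part of $\{x\in U(t),\ p\ne0\}$. If $t^*(\xi)<T$, it extends to $t^*(\xi)$ and $|h|=c$ there. By continuous dependence on $\xi$ and the monotonicity of $|h|$, the set
$$\hat\Theta:=\{(t,\xi)\,|\,\xi\in K,\ 0\le t<t^*(\xi)\}$$
is relatively open, and
\begin{equation}\label{compact}
\{(t,\xi)\in\hat\Theta\,|\,t\le T',\ |h|\le c'\}\mbox{ is compact for all }T'<T,\ c'<c.
\end{equation}

\noindent{\bf Step 2: second derivatives.}
As long as $J:=\p x/\p\xi$ is invertible, the symmetric matrix $M:=(\p p/\p\xi)J^{-1}$ solves \eqref{ric0}. By \eqref{Rp}, this equation reads
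\begin{align}\label{ric}
M'&=RM-B^\tra M-MB+E,\qquad B:=\nabla v-2bn^\tra,\\
\nonumber E&:=-\sum_ip_i\nabla^2v_i+R_xp^\tra+pR_x^\tra+\Phi\big(R_{xx}+R_{xp}M+MR_{px}+MR_{pp}M\big).
\end{align}
The term $2bn^\tra$ is of the same size as $D$, but it only removes the off-diagonal blocks of $D$. Indeed, for a unit vector $e=e'+\alpha n$ with $e'\perp n$,
\begin{equation}\label{cancel}
\langle Be,e\rangle=\langle De,e\rangle-2\alpha\,b\cdot e'=\langle De',e'\rangle+\alpha^2R\ge-\lambda_-.
\end{equation}
The function $|M|$ is locally Lipschitz in $t$. Where it is differentiable, we test \eqref{ric} with a unit eigenvector whose eigenvalue has modulus $|M|$. Using \eqref{cancel} and $R\le\lambda_+$, we find
$$|M|'\le\gamma|M|+|E|.$$
Let $Y:=|M|/(k|p|)$. By \eqref{bounds},
$$\frac{|E|}{k|p|}\le3\gamma+\frac{\gamma k|\Phi|}{|p|}(1+4Y+4Y^2),\qquad\frac{\big||p|'\big|}{|p|}\le\frac{\gamma k|\Phi|}{|p|}.$$
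Together with \eqref{p}, this gives
$$Y'\le\gamma(Y+3)+\frac{\gamma k|\Phi|}{|p|}(1+5Y+4Y^2)\le\gamma(Y+3)+5\gamma e^{-\sigma}|h|(Y+3)^2.$$
Thus $z:=e^{-\sigma}(Y+3)$ satisfies $z'\le5\gamma|h|z^2$ and $z(0)\le4$. By \eqref{int}, $1/z\ge\frac14-10c>\frac17$, whence
\begin{equation}\label{M}
|M|\le7ke^\sigma|p|.
\end{equation}
By \eqref{J}, $J$ solves a linear equation whose coefficients remain bounded while \eqref{M} holds. Hence $J$ is invertible, and \eqref{M} holds, throughout $\hat\Theta$. The map $\pi(t,\xi):=(t,x(t;\xi))$ is therefore a local $C^1$-diffeomorphism on $\hat\Theta$. Each local branch of $\Phi\circ\pi^{-1}$ solves the equation in \eqref{main} and has gradient $p\circ\pi^{-1}$.

\medskip\noindent{\bf Step 3: injectivity.}
Suppose that $\pi(t_1,\xi_1)=\pi(t_1,\xi_2)=(t_1,x_1)$. Since $x_1\in U(t_1)$, the fluid trajectory $s\mapsto(s,X(s,t_1,x_1))$ is defined on $[0,t_1]$. We lift it through $\pi$, backward in time, starting once from $(t_1,\xi_1)$ and once from $(t_1,\xi_2)$.

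Every local branch satisfies $\cL\phi=R\phi$. So \eqref{h} also holds along each lift, and $|h|$ does not increase as $s$ decreases. By \eqref{compact}, each lift stays in a compact subset of $\hat\Theta$ and extends down to $s=0$. At $s=0$ the map $\pi$ is the identity, so the two lifts meet. By uniqueness of lifts they coincide, and $\xi_1=\xi_2$.

\medskip\noindent{\bf Step 4: conclusion.}
Set $\Theta:=\pi(\hat\Theta)$ and $\phi:=\Phi\circ\pi^{-1}$. Assertions (c) and (d) are \eqref{p}, \eqref{M} and \eqref{compact}. We have $\Phi=0$ exactly when $\xi\in\Sigma(0)$. In that case $t^*(\xi)=T$, $x'=v$ and $|p|'=0$, which proves (b).

Finally, take a segment of length $\ell<\ep(t)$ starting on $\Sigma(t)$. As long as it stays in $\Theta(t)$, we have $ke^\sigma|\phi|\le ke^\sigma(\mu+2c)\ell<c$ on it. By (d) it cannot leave $\Theta(t)$. This proves (a).
\end{proof}

\noindent{\bf Remark.} {\it Under the hypotheses of \cite[Section 2.1]{BFS}, conditions (H1)--(H3) hold on every finite interval $[0,T)$, after normalizing $\phi^0$, with fixed positive constants $\lambda_\pm$ and a sufficiently large $k=k(T)$. The solutions for different $T$ are built from the same characteristics and fit together. So Theorem \ref{tube} contains the existence theorem proved there.}

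\subsection{Optimality of the exponent}

Let $\lambda_\pm\ge0$ be constants with $\gamma>0$, and let $\varrho>0$. Suppose that
\begin{equation}\label{example}
v=(\lambda_+x_1,-\lambda_-x_2,0,\dots,0)\ \mbox{ for }|x|<2\varrho,\qquad\phi^0(x)=\varrho-|x+\varrho e_1|.
\end{equation}
Thus $\phi^0$ is the signed distance function of a sphere through the stagnation point $0$.

\begin{Thm}\label{sharp}
Assume \eqref{example}, and let $\ep(\cdot)>0$ be nonincreasing. If \eqref{main} has a solution with $\phi,\nabla\phi\in C^1$ on a relatively open set containing $\bigcup_{t\ge0}\{t\}\times\Sigma_{\ep(t)}(t)$, then $\ep(t)\le\varrho e^{-\gamma t}$ for all $t>0$.
\end{Thm}

\begin{proof}
Suppose that $\ep(t_1)>\varrho e^{-\gamma t_1}$ for some $t_1>0$, and put $r:=\varrho e^{-(\gamma+\lambda_+)t_1}$. The characteristic starting at $-re_1$ is
$$\Phi=re^{\lambda_+t},\qquad x=-\Phi e_1,\qquad p=-e_1.$$
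For $t\le t_1$ we have $|x|\le\varrho e^{-\gamma t_1}<\ep(t)$ and $0\in\Sigma(t)$. So this curve lies in the domain of $\phi$, and $M=\nabla^2\phi$ is bounded and solves \eqref{ric} along it.

On this curve $b=0$, $R=\lambda_+$ and $E=2\Phi M(D-\lambda_+I)M$. Hence $M$ stays diagonal, and $y:=-M_{22}$ satisfies
$$y'=\gamma y+2(\lambda_++\lambda_-)\Phi y^2,\qquad y(0)=\frac1{\varrho-r}.$$
The solution is $y=(\varrho e^{-\gamma t}-\Phi)^{-1}$. It blows up at $t_1$, a contradiction.
\end{proof}

If $v$ is linear on $\Omega=\R^N$, then (H1)--(H3) hold with $k=2/\varrho$ and $\mu=1$. The bounds of Theorems \ref{tube} and \ref{sharp} then differ by the factor $204$ only. This field is divergence-free when $\lambda_+=\lambda_-$.

For $\lambda_\pm>0$ and small $\varrho$, the example also fits into the cube $(-1,1)^N$ with a field tangent to the boundary. Take $v=(g_1(x_1),g_2(x_2),0,\dots,0)$, where the $g_i$ are smooth, agree with \eqref{example} on $[-2\varrho,2\varrho]$, vanish at $\pm1$, and satisfy $-\lambda_-\le g_i'\le\lambda_+$. The exponent is therefore optimal in the setting of \cite{BFS} as well.

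\section{Solutions on the whole domain}

Let $\T$ be a flat $N$-dimensional torus. We assume:
\begin{itemize}
\item[(H4)] $\phi^0\in C^0(\T)$; $v$ is continuous on $[0,\infty)\times\T$ and uniformly Lipschitz in $x$; $A$ is a continuous field of symmetric matrices on $[0,\infty)\times\T$ with $|A|\le\Lambda$.
\end{itemize}
In Subsections 3.1 and 3.2, $R$ is defined as in \eqref{main} with $A$ in place of $D$. The case of main interest is $A=D$. We write $\lambda_{\min}(t,x)$ and $\lambda_{\max}(t,x)$ for the extreme eigenvalues of $A$.

\medskip\noindent{\bf Definition.} {\it A continuous function $\phi$ with $\phi(0,\cdot)=\phi^0$ is a viscosity solution of \eqref{main} if the following holds. Whenever $\psi\in C^1$ and $\phi-\psi$ has a local maximum (resp.\ minimum) at a point with $t>0$, we have at that point
\begin{equation}\label{visc}
\cL\psi\le\phi\,Q\qquad(\mbox{resp. }\cL\psi\ge\phi\,Q),
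\end{equation}
where $Q=R(t,x,\nabla\psi)$ if $\nabla\psi\ne0$, and $Q$ is some number in $[\lambda_{\min},\lambda_{\max}]$ if $\nabla\psi=0$.}

\medskip\noindent This is the usual definition by semicontinuous envelopes of the Hamiltonian \cite{I85}. We also need a version without envelopes. Given any function $F(t,x,r,p)$, we call a locally bounded upper semicontinuous $u$ an {\it $F$-subsolution} if $\cL\psi\le F(t,x,u,\nabla\psi)$ at every local maximum of $u-\psi$ with $t>0$, for every $\psi\in C^1$. Lower semicontinuous {\it $F$-supersolutions} are defined symmetrically.

We use two standard facts. The first is stability \cite{BP}, \cite[Section 6]{CIL}: if the $u_j$ are locally uniformly bounded $F_j$-subsolutions, then
$$\limsup\nolimits^*u_j(z):=\limsup_{j\to\infty,\ z'\to z}u_j(z')$$
is a $(\limsup^*F_j)$-subsolution. The same holds for supersolutions with $\liminf_*$. The second is Perron's method \cite[Theorem 3.1]{I87}: if $F$ is continuous, then between an ordered pair of a subsolution and a supersolution there is a function whose upper envelope is a subsolution and whose lower envelope is a supersolution.

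\subsection{Existence and selection of a solution}

We call $F$ {\it tame} if it vanishes for $r=0$, is $\Lambda$-Lipschitz in $r$, and is continuous in $(t,x)$ uniformly for $p\in\R^N$ and bounded $r$. No continuity in $p$ is required. With $f$ from \eqref{f}, let
$$\underline f:=\min(e^{\Lambda t}f,e^{-\Lambda t}f),\qquad\overline f:=\max(e^{\Lambda t}f,e^{-\Lambda t}f).$$

\begin{Lemma}\label{comp}
Let $F$ be tame, let $u$ be an $F$-subsolution and let $w$ be an $F$-supersolution. Then
$$\max_\T(u-w)_+(t,\cdot)\le e^{\Lambda t}\max_\T(u-w)_+(0,\cdot).$$
If $F$ is also continuous, then $\cL\phi=F(t,x,\phi,\nabla\phi)$, $\phi(0,\cdot)=\phi^0$ has a unique continuous viscosity solution. This solution, and every viscosity solution of \eqref{main}, lies between $\underline f$ and $\overline f$.
\end{Lemma}

\begin{proof}
For $\kappa\ge0$ the function $w+\kappa e^{\Lambda t}$ is again a supersolution. So it suffices to show that $u\le w$ if this holds at $t=0$. Otherwise, for some $T$ and small $\beta>0$, the function
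$$e^{-\Lambda t}\big(u(t,x)-w(\tau,y)\big)-\frac{|x-y|^2}{\rho}-\frac{(t-\tau)^2}{\ep}-\frac\beta{T-t}$$
has a maximum over $t<T$, $\tau\le T$ that is bounded below by a positive constant. We let $\ep\to0$ and then $\rho\to0$. As usual, at the maximum points $t,\tau$ are eventually in $(0,T)$, and $|x-y|^2/\rho\to0$. The two test functions have the same spatial gradient $p=2e^{\Lambda t}(x-y)/\rho$. Subtracting the two inequalities gives
$$\Lambda(u-w)+\frac\beta{T^2}\le|v(t,x)-v(\tau,y)||p|+F(t,x,u,p)-F(\tau,y,w,p).$$
The right-hand side is at most $\Lambda(u-w)+o(1)$, a contradiction.

Along fluid trajectories, $\overline f$ and $\underline f$ solve $r'=\Lambda|r|$ and $r'=-\Lambda|r|$. Differentiating test functions along trajectories shows that they are viscosity solutions of $\cL\phi=\pm\Lambda|\phi|$. Since $|F|\le\Lambda|r|$, they serve as barriers in Perron's method, and comparison gives continuity and uniqueness. Comparison for the tame functions $\pm\Lambda|r|$ gives the last assertion.
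\end{proof}

We now assign a value to $R$ at $p=0$. Fix $\theta\in[-\Lambda,\Lambda]$, and let $a(t,x)$ be one of the two functions
$$a\equiv\theta\qquad\mbox{or}\qquad a=a_\theta:=\min\{\max\{\theta,\lambda_{\min}\},\lambda_{\max}\}.$$
In both cases,
\begin{equation}\label{between}
a(t,x)\mbox{ lies between }\theta\mbox{ and }R(t,x,p)\mbox{ for every }p\ne0.
\end{equation}
If $\operatorname{tr}A=0$, as for incompressible flow, then $a_0\equiv0$. Let $R^a:=R$ for $p\ne0$ and $R^a:=a$ for $p=0$. The function $F^a:=rR^a$ is tame.

\medskip\noindent{\bf Definition.} {\it A continuous function is an $a$-solution if it is a locally uniform limit of $F^a$-subsolutions and also a locally uniform limit of $F^a$-supersolutions. A regularization of $F^a$ is a sequence of continuous tame functions $F_j$ such that $F_j$ lies between $ra$ and $F^a$ at every point, and $F_j\to F^a$ locally uniformly in $\{p\neq0\}$.}

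\medskip\noindent For example, $F_j=r\big(\chi_j(p)R+(1-\chi_j(p))a\big)$ is a regularization if the $\chi_j:\R^N\to[0,1]$ are continuous, vanish at $0$, and tend to $1$ locally uniformly away from $0$. For $a\equiv0$ this includes $\chi=|p|^2/(|p|+\delta)^2$, as well as the gradient cut-off of \cite{BFS} with its plateau enlarged to $[\delta,1/\delta]$, where $\delta\to0$.

\begin{Thm}\label{select}
Assume (H4).
\begin{enumerate}
\item[(a)] There is exactly one $a$-solution $\phi$ with $\phi(0,\cdot)=\phi^0$. It satisfies $\underline f\le\phi\le\overline f$, so its zero set is $\Sigma(t)$. Any two $a$-solutions satisfy the estimate of Lemma \ref{comp}.
\item[(b)] For every regularization $F_j$ of $F^a$, the solutions $\phi_j$ of $\cL\phi_j=F_j(t,x,\phi_j,\nabla\phi_j)$, $\phi_j(0,\cdot)=\phi^0$ converge to $\phi$ locally uniformly on $[0,\infty)\times\T$.
\item[(c)] The $a_\theta$-solution, denoted by $\phi^\theta$, is a viscosity solution of \eqref{main}. Every viscosity solution $\tilde\phi$ of \eqref{main} satisfies $|\phi^{-\Lambda}|\le|\tilde\phi|\le|\phi^\Lambda|$.
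\end{enumerate}
\end{Thm}

\begin{proof}
We first prove that the $\phi_j$ converge. Let $\overline\phi:=\limsup^*\phi_j$ and $\underline\phi:=\liminf_*\phi_j$. Both lie between $\underline f$ and $\overline f$, so they agree where $t=0$ or $f=0$. Since $R$ is even in $p$, the functions $-F_j(t,x,-r,-p)$ also form a regularization, with solutions $-\phi_j$. It is therefore enough to show that $\overline\phi\le\underline\phi$ on $P:=\{f>0\}$.

\medskip\noindent{\bf Step 1: logarithmic variables.}
For $\kappa>0$, and with $\log0:=-\infty$, put
\begin{align*}
u_j&:=\log(\phi_j)_+,&w_j&:=\log\big((\phi_j)_++\kappa e^{\Lambda t}\big),\\
u&:=\log\overline\phi_+,&w&:=\log\big(\underline\phi_++\kappa e^{\Lambda t}\big).
\end{align*}
Then $u=\limsup^*u_j$ and $w=\liminf_*w_j$. Let $R^*$ and $R_*$ be equal to $R$ for $p\ne0$, and to $\max(a,\lambda_{\max})$ and $\min(a,\lambda_{\min})$, respectively, for $p=0$. Both are continuous in $(t,x)$ uniformly in $p$.

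For $r>0$, the number $F_j/r$ lies between $a$ and $R^a$, and hence in $[R_*,R^*]$. By \eqref{between} we also have
$$\min(\theta,R^*)\le F_j/r\le\max(\theta,R_*).$$
At $p=0$ the upper bound holds because $a>\theta$ forces $a\le\lambda_{\min}$, and the lower bound is analogous. All these bounds are invariant under positive scaling of $p$. Thus the following inequalities hold in the viscosity sense in $P\cap\{t>0\}$:
\begin{align}
\cL u_j&\le\max\{\theta,R_*(t,x,\nabla u_j)\},&\cL u&\le R^*(t,x,\nabla u),\label{sub}\\
\cL w_j&\ge\min\{\theta,R^*(t,x,\nabla w_j)\},&\cL w&\ge R_*(t,x,\nabla w).\label{super}
\end{align}
For $u$ and $w$ we have used stability. For \eqref{super} we have also used that
$$\frac{rQ+\Lambda\kappa e^{\Lambda t}}{r+\kappa e^{\Lambda t}}\ge Q\qquad\mbox{if }r>0,\ Q\le\Lambda.$$

\noindent{\bf Step 2: doubling with a flat penalty.}
Suppose that $\overline\phi>\underline\phi$ at a point of $P$ with $t<T$. Choose $\kappa,\beta>0$ so small that $u-w-\beta/(T-t)$ has a positive maximum $m$ over $t<T$. For $t\in[0,T)$ and $\tau\in[0,T]$, consider
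$$\Psi(t,x,\tau,y):=u(t,x)-w(\tau,y)-g(x-y)-\frac{(t-\tau)^2}{2\ep}-\frac\beta{T-t},$$
where $g(z):=(|z|/\rho-1)_+^2$ and $|z|$ is the distance from $0$ in $\T$. Clearly $\max\Psi\ge m$.

As $\rho,\ep\to0$, the maximum points satisfy $|x-y|=O(\rho)$ and $|t-\tau|=O(\sqrt\ep)$. By upper semicontinuity they accumulate only at maximum points of $u-w-\beta/(T-t)$, and $g(x-y)\to0$. Hence, for small $\rho$ and $\ep$, both $(t,x)$ and $(\tau,y)$ lie in $P\cap\{0<t<T\}$. Moreover $p:=\nabla g(x-y)$ satisfies
$$|p|=2\sqrt g/\rho,\qquad|x-y||p|=2\sqrt g\,(1+\sqrt g)\to0.$$
Put $\omega:=\beta/(2T^2)$. We fix first $\rho$ and then $\ep$ so small that, at every maximum point of $\Psi$,
\begin{equation}\label{small}
|v(t,x)-v(\tau,y)||p|+\max_{S\in\{R^*,R_*\}}\sup_q|S(t,x,q)-S(\tau,y,q)|<\omega.
\end{equation}

Let $t_0,\tau_0$ be the time coordinates of one maximum point, and set
$$\tilde\Psi:=\Psi-(t-t_0)^2-(\tau-\tau_0)^2.$$
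The set $Z$ of maximum points of $\tilde\Psi$ consists of the maximum points of $\Psi$ with $(t,\tau)=(t_0,\tau_0)$. At all points of $Z$, the test functions for $w$ and for $u$ therefore have the same time derivatives, namely
$$s:=\frac{t_0-\tau_0}\ep\qquad\mbox{and}\qquad s':=s+\frac\beta{(T-t_0)^2}\ge s+2\omega.$$
If $p\ne0$ at a point of $Z$, then \eqref{sub} and \eqref{super} give
$$s'+v(t_0,x)\cdot p\le R(t_0,x,p),\qquad s+v(\tau_0,y)\cdot p\ge R(\tau_0,y,p),$$
which contradicts \eqref{small}. Hence $p=0$ on all of $Z$.

\medskip\noindent{\bf Step 3: one limit at a time.}
Let $\tilde\Psi_j$ be $\tilde\Psi$ with $u$ replaced by $u_j$ and with $w$ unchanged. Fix $(t_0,x_0,\tau_0,y_0)\in Z$. Pass to a subsequence along which $u_j$ tends to $u(t_0,x_0)$ at points tending to $(t_0,x_0)$. Then $\liminf\max\tilde\Psi_j\ge\max\tilde\Psi$. So, along a further subsequence, maximum points $(t_j,x_j,\tau_j,y_j)$ of $\tilde\Psi_j$ converge to a point of $Z$. In particular $p_j:=\nabla g(x_j-y_j)\to0$. The inequalities for $u_j$ and $w$ yield
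$$s'+o(1)\le\max\{\theta,R_*(t_j,x_j,p_j)\},\qquad s+o(1)\ge R_*(\tau_j,y_j,p_j).$$
By \eqref{small}, $s'\le\max\{\theta,s+\omega\}$. Since $s'>s+\omega$, we conclude that $s'\le\theta$.

Next we keep $u$ and replace $w$ by $w_j$. In the same way, with new subsequences and maximum points,
$$s'+o(1)\le R^*(t_j,x_j,p_j),\qquad s+o(1)\ge\min\{\theta,R^*(\tau_j,y_j,p_j)\}.$$
Thus $s\ge\min\{\theta,s'-\omega\}$, and so $s\ge\theta$. We have reached the contradiction $\theta\le s<s'\le\theta$.

Therefore $\overline\phi=\underline\phi=:\phi$ is continuous, and $\phi_j\to\phi$ locally uniformly. Two regularizations can be interlaced into one, so $\phi$ does not depend on the regularization.

\medskip\noindent{\bf Step 4: the limit is the unique $a$-solution.}
Let
\begin{equation}\label{G}
G_\delta:=r\big(\chi_\delta R+(1-\chi_\delta)a\big),\qquad\chi_\delta(p):=\min(1,|p|/\delta).
\end{equation}
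Let $\phi_{\delta,\delta'}$ be the solution with source $\min(G_\delta,G_{\delta'})$ and datum $\phi^0$. Along any sequence $(\delta,\delta')\to(0,0)$ these sources form a regularization. Hence $\phi_{\delta,\delta'}\to\phi$, and the functions $\limsup^*_{\delta'\to0}\phi_{\delta,\delta'}$ tend to $\phi$ locally uniformly as $\delta\to0$.

They are $F^a$-subsolutions by stability, because
$$\limsup\nolimits^*_{\delta'\to0}\min(G_\delta,G_{\delta'})\le F^a.$$
For $p\ne0$ this holds since $G_{\delta'}=F^a$ near $p$ for small $\delta'$. For $p=0$ it holds since $G_\delta$ is continuous and equals $ra$ there. Using $\max(G_\delta,G_{\delta'})$, we obtain approximating supersolutions. So $\phi$ is an $a$-solution.

Given two $a$-solutions, we approximate one by subsolutions and the other by supersolutions, and apply Lemma \ref{comp} to $F^a$. This gives the estimate in (a), and with it uniqueness. Assertions (a) and (b) are proved.

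\medskip\noindent{\bf Step 5: extremal solutions.}
Since $a_\theta\in[\lambda_{\min},\lambda_{\max}]$, stability shows that $\phi^\theta$ is a viscosity solution of \eqref{main}. Let $\tilde\phi$ be any viscosity solution, and let $\phi_\delta$ be the solution with source \eqref{G} for $a=a_\Lambda=\lambda_{\max}$.

In $P$, $\tilde\phi$ is a $G_\delta$-subsolution, because $G_\delta\ge rR^*$ for $r>0$. Outside $P$, the functions $\tilde\phi_+$ and $(\phi_\delta)_+$ vanish along whole trajectories, so every test function satisfies $\cL\psi=0$ at a contact point. Lemma \ref{comp} gives $\tilde\phi_+\le(\phi_\delta)_+$, and hence $\tilde\phi_+\le(\phi^\Lambda)_+$. The inequality $\tilde\phi_+\ge(\phi^{-\Lambda})_+$ is proved likewise. Changing the sign of $\phi^0$ takes care of the negative parts.
\end{proof}

\noindent{\bf Remark.} {\it The boundary value problem of \cite[Section 3]{BFS} is included as follows. On a given finite time interval, extend $v$ (Lipschitz in $x$) and $\phi^0$ from $\bar\Omega$ to a large torus. Take $A=\eta D$, extended by zero, where $\eta$ is the cut-off vanishing near $\p\Omega$. Let $a\equiv0$ or $a=a_\theta$. Near $\p\Omega$ all sources vanish, so the solutions are constant along trajectories and equal $f$ on $\p\Omega$. Thus Theorem \ref{select} removes the gradient cut-off from that problem.}

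\subsection{Non-uniqueness of viscosity solutions}

The next theorem shows that $\theta$ is the growth rate of the solution at a suitably oriented saddle point. No smoothness of $\phi^0$ is needed.

\begin{Thm}\label{saddle}
Assume (H4), and let $\nabla v$ be continuous. Let $\R^N=V_+\oplus V_-$ be a nontrivial orthogonal decomposition. Suppose that $\phi^0(x_0)>0$, that $x_0$ is a strict local minimum of $\phi^0$ on $x_0+V_+$ and a strict local maximum on $x_0+V_-$, and that
$$\max_{p\in V_+\setminus\{0\}}R(0,x_0,p)<\theta<\min_{p\in V_-\setminus\{0\}}R(0,x_0,p).$$
Then there is $t_0>0$ such that
$$\phi^\theta(t,X(t,0,x_0))=e^{\theta t}\phi^0(x_0),\qquad0\le t\le t_0.$$
In particular, \eqref{main} has a continuum of viscosity solutions on every time interval $[0,T]$.
\end{Thm}

\begin{proof}
We may assume $x_0=0$ and $\phi^0(0)=1$. Write $\xi=X(0,t,x)$, and let $\xi_\pm$ be its components in $V_\pm$. Choose a small closed ball $\mathcal B$ centered at $0$, and $t_0>0$, with the following properties:
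\begin{itemize}
\item $\phi^0>0$ on $\mathcal B$, $\phi^0\ge1$ on $\mathcal B\cap V_+$, and $\phi^0>e^{2\Lambda t_0}$ on $\p\mathcal B\cap V_+$;
\item on $\mathcal C:=\{(t,x)\,|\,t\le t_0,\ \xi\in\mathcal B\}$ we have $a_\theta=\theta$, and $R(t,x,(\nabla_x\xi)^\tra q)\ge\theta$ for all $q\in V_-\setminus\{0\}$.
\end{itemize}
This is possible by continuity, since $\nabla_x\xi=I$ at $t=0$. For $\eta\in(0,1)$, compactness provides $C>0$ such that
$$1-\eta-C|\xi_-|^2<\phi^0(\xi)\ \mbox{ on }\mathcal B,\qquad1-C|\xi_-|^2<e^{-2\Lambda t_0}\phi^0(\xi)\ \mbox{ on }\p\mathcal B.$$
Let $\phi_\delta$ be the solution with source \eqref{G} for $a=a_\theta$, and set
$$\psi:=e^{(\theta-\eta)t}\big(1-\eta-C|\xi_-|^2\big).$$
Since $\phi_\delta\ge e^{-\Lambda t}\phi^0(\xi)>0$ on $\mathcal C$, we have $\psi<\phi_\delta$ on the bottom and on the lateral boundary of $\mathcal C$.

Suppose that $\psi$ touches $\phi_\delta$ in $\mathcal C$. The supersolution inequality is valid at a point of first contact (see \cite[Section 10.2]{E}). There $\psi>0$, and $\nabla\psi=(\nabla_x\xi)^\tra q$ with $q\in V_-$, possibly zero. Hence
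$$(\theta-\eta)\psi=\cL\psi\ge G_\delta(t,x,\psi,\nabla\psi)\ge\theta\psi,$$
which is absurd. So $\psi<\phi_\delta$ on $\mathcal C$. Evaluating at $\xi=0$ and letting $\eta,\delta\to0$, we obtain $\phi^\theta(t,X(t,0,0))\ge e^{\theta t}$.

The reverse inequality follows in the same way from the upper barrier $e^{(\theta+\eta)t}(1+\eta+C|\xi_+|^2)$, with the roles of $V_+$ and $V_-$ exchanged. Since $\theta$ ranges over an open interval, the last assertion follows.
\end{proof}

For instance, let $N=3$, $A=D$ and
$$v=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2,\,0).$$
This field is divergence-free and tangent to the boundary of $(-\pi,\pi)^3$. Let $\phi^0$ be the signed distance function, positive inside, of a smooth dumbbell with axis $V_+=\R e_2$ whose neck is narrowest at $x_2=0$. The theorem applies at $x_0=0$ for every $\theta\in(-1,0)$. It also applies to any smooth $\phi^0$ with a positive critical value at $0$ and with Hessian positive definite on $V_+$ and negative definite on $V_-$. In the latter case the hypotheses persist under $C^2$-small changes of $\phi^0$ and $C^1$-small changes of $v$.

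No boundary condition can restore uniqueness. Suppose that the positive phase stays away from the boundary. Given any viscosity solution with the sign of $f$, we may replace it by $\phi^\theta$ in that phase. The result is again a viscosity solution, because test functions satisfy $\cL\psi=0$ at contact points on $\Sigma(t)$.

\subsection{Regularity of all solutions near the level-set}

We return to the setting of Section 2, with $R$ defined by $D$. Let $\Theta$ and $\phi$ be given by Theorem \ref{tube}.

\begin{Thm}\label{partial}
Assume (H1)--(H3). Let $\tilde\phi\in C^0(\Theta)$ be bounded on $\Theta\cap\{t\le T'\}$ for each $T'<T$, with $\tilde\phi(0,\cdot)=\phi^0$ on $\Theta(0)$. Suppose that, at each contact point with a test function $\psi$ and $t>0$, $\tilde\phi$ satisfies \eqref{visc} for some $Q\in[-\lambda_-,\lambda_+]$ which equals $R(t,x,\nabla\psi)$ if $|\nabla\psi|\ge\frac25$. Then $\tilde\phi=\phi$ on $\Theta$.
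\end{Thm}

\noindent This covers all viscosity solutions of \eqref{main}. When $A=D$ on $\Theta$, it also covers the $a$-solutions for $a\equiv0$ and $a=a_\theta$, and the corresponding solutions with source \eqref{G} for $\delta\le\frac25$. No boundary condition on $\p\Theta$ is involved.

\begin{proof}
By the symmetry $\phi\mapsto-\phi$, it suffices to show $\tilde\phi\le\phi$. Fix $T'<T$, and put
$$\hat h:=\frac{ke^\sigma\phi}c,\qquad W:=\frac1{1-\hat h^2},\qquad\Gamma(t):=\frac1{T'-t}\exp\int_0^t\lambda_+\,ds.$$
Suppose that the supremum $\eta$ of $(\tilde\phi-\phi)/(\Gamma W)$ over $\Theta\cap\{t<T'\}$ is positive. The quotient tends to $0$ as $|\hat h|\to1$ or $t\to T'$. By Theorem \ref{tube}(d), the supremum is attained at a point with $t>0$. There $\psi:=\phi+\eta\Gamma W$ touches $\tilde\phi$ from above.

Write $R$ for $R(t,x,\nabla\phi)$. Since $\cL\hat h=(R+\gamma)\hat h$, we have
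\begin{align*}
&\nabla\psi=\kappa\nabla\phi,\qquad\kappa:=1+2\eta\Gamma W^2\hat h\,ke^\sigma/c,\qquad(\kappa-1)\phi=2\eta\Gamma W^2\hat h^2\ge0,\\
&\cL\psi=R\phi+\eta\Gamma'W+(\kappa-1)\phi\,(R+\gamma).
\end{align*}
As $\Gamma'>\lambda_+\Gamma\ge Q\Gamma$, the inequality $\cL\psi\le\psi Q$ implies
\begin{equation}\label{last}
0\le(\kappa-1)\phi\,(R+\gamma)<\phi\,(Q-R).
\end{equation}
Thus $\phi\ne0$ and $Q\ne R$. Since $R(t,x,\kappa\nabla\phi)=R$ for $\kappa\ne0$, this forces $|\kappa\nabla\phi|<\frac25$. By Theorem \ref{tube}(c), $|\kappa|<\frac12$, and hence $\phi<0$. Dividing \eqref{last} by $|\phi|$ gives
$$\tfrac12(R+\gamma)\le(1-\kappa)(R+\gamma)<R-Q\le R+\lambda_-.$$
Because $\gamma=\lambda_++2\lambda_-$, this means $R>\lambda_+$, which contradicts (H3).
\end{proof}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: second derivatives along characteristics}

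We recall the classical identities used in Section 2; see also \cite[Appendix 1]{BFS}. Let $H(t,x,p,\Phi)$ be continuous together with its derivatives up to order two in $(x,p,\Phi)$. The characteristics of $\p_t\phi+H(t,x,\nabla\phi,\phi)=0$ solve
$$x'=H_p,\qquad p'=-H_x-H_\Phi p,\qquad\Phi'=p\cdot H_p-H,$$
with initial values $(\xi,\nabla\phi^0(\xi),\phi^0(\xi))$. For $\phi^0\in C^2$ they are $C^1$ in $(t,\xi)$.

Let $J:=\p x/\p\xi$ and $\Pi:=\p p/\p\xi$. The row vector $\vartheta:=\p\Phi/\p\xi-p^\tra J$ satisfies $\vartheta'=-H_\Phi\vartheta$ and $\vartheta(0)=0$, so it vanishes. Where $J$ is invertible, the local function $\phi(t,x(t;\xi)):=\Phi(t;\xi)$ therefore has $\nabla\phi=p$, $\p_t\phi=\Phi'-p\cdot x'=-H$, and $\nabla^2\phi=M:=\Pi J^{-1}$.

Put $S:=H_{px}+H_{p\Phi}p^\tra$. Differentiating the system in $\xi$ and using $\vartheta=0$, we get
\begin{align}
J'&=(S+H_{pp}M)J,\label{J}\\
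\nonumber\Pi'&=-\big(H_{xx}+H_{x\Phi}p^\tra+pH_{x\Phi}^\tra+H_{\Phi\Phi}pp^\tra+H_\Phi M+S^\tra M\big)J.
\end{align}
Consequently,
\begin{equation}\label{ric0}
M'=-H_{xx}-H_{x\Phi}p^\tra-pH_{x\Phi}^\tra-H_{\Phi\Phi}pp^\tra-H_\Phi M-S^\tra M-MS-MH_{pp}M.
\end{equation}
This equation preserves the symmetry of $M$. Conversely, let $\phi$ be a solution with $\phi,\nabla\phi\in C^1$. The solutions of $x'=H_p(t,x,\nabla\phi,\phi)$, together with the values of $\nabla\phi$ and $\phi$ on them, are characteristics. Along them $J$ is invertible, and $\nabla^2\phi$ solves \eqref{ric0}.

\end{document}
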